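\documentclass[aps,prl,reprint,amsmath,amssymb,nobibnotes]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\q}{\mathbf{q}}

\begin{document}

\title{Remote preparation of every $N$-photon polarization state by measuring one photon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Remote state preparation (RSP) lets a sender choose the state of distant photons by choosing a measurement. Measuring one photon is known to prepare $N$-photon polarization states, but only within two of their $N+1$ dimensions. Here we show theoretically that one measured photon is enough for the entire space. A fixed interferometer fed with $N+1$ single photons allows exact RSP of every pure or mixed $N$-photon polarization state, while no unheralded pure down-conversion source can exceed two dimensions. For $N=3$, a simple circuit prepares every target with probability at least $9/256$. For general $N$, we prove that the best probability that a passive Fock-state source can guarantee for all targets is $N^{3/2}(2/e^2)^N$ up to constant factors, and we give a source that attains it. We also construct $d$-dimensional families whose success probability is at least $(2e)^{-d}$ however large $N$ is, and we show that arbitrary states in $m$ modes require exactly $m-1$ measured photons.
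\end{abstract}

\maketitle

Entangled states of many photons are a basic resource for quantum computing~\cite{KLM} and quantum metrology~\cite{Giovannetti}, and the most useful state changes with the task and with the channel loss~\cite{Huver,Demkowicz}. Remote state preparation (RSP)~\cite{Pati,Bennett} allows this choice to be made at a distance, after the photons have left their source. Alice and Bob share a fixed entangled state, Alice performs a measurement that depends on the desired state, and one classical bit tells Bob whether he now holds it.

RSP has been realized for one~\cite{Peters,Barreiro}, two~\cite{Mikami}, and three photons~\cite{Radmark}, with as many photons measured as prepared. Ra, Lim, and Kim~\cite{Ra} reduced the measurement to a single photon. They prepared superpositions of $\ket{2_H,1_V}$ and $\ket{1_H,2_V}$, and described the extension to $\ket{n_H,(n-1)_V}$ and $\ket{(n-1)_H,n_V}$. These states, however, span only two dimensions at every photon number. A single photon in many modes has recently been proposed for RSP of many matter qubits~\cite{Propp}, but that scheme relies on light--matter gates. With linear optics, arbitrary two-mode~\cite{Fiurasek,Kok} and multimode~\cite{Aralov} states can be heralded locally, and efficient circuits are known for special targets~\cite{Armezzani,Parellada}. In these schemes the circuit that emits the photons must be set for the target in advance.

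In this work, we show that a single-photon measurement on one fixed linear-optical source can remotely prepare any state
\begin{equation}
\ket{\psi}_B=\sum_{i=0}^{N}\psi_i\,\ket{(N-i)_H,i_V}_B ,
\label{eq:target}
\end{equation}
and any mixture of such states. We determine the optimal success probability up to a constant factor. We then show that the cost is set by the dimension of the family to be prepared, and extend the protocol to more than two modes. The results, listed in Table~\ref{tab:summary}, are analytical and assume indistinguishable photons and ideal components.

\begin{table}[b]
\begin{tabular}{l|cc}
Input & Dimension & Probability\\
\hline
$\ket{n,n}$~\cite{Ra} & 2 & $\ge 1/(2e)$\\
4 single photons & 4 (all) & $9/256$\\
$N+1$ single photons & $N+1$ (all) & $\asymp N^{3/2}(2/e^2)^N$\\
$\ket{n,n}\ket{1}^{\otimes(d-2)}$ & $d$ & $\ge(2e)^{-d}$\\
\end{tabular}
\caption{\textbf{RSP by single-photon measurement.} Dimension of the space reached at Bob, and success probability guaranteed for every state in it, including the generation of the shared entanglement. The first row is evaluated with an optimized beam splitter. The symbol $\asymp$ means equality up to absolute constant factors.}
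\label{tab:summary}
\end{table}

We begin with three photons, and label each mode by its creation operator. Three single photons enter a balanced three-port (Fourier) splitter, which produces $(f^3+Y^3+W^3-3fYW)/\sqrt{27}$. A balanced beam splitter mixes mode $f$ with a fourth photon, so that $f\to(X-U)/\sqrt2$ and the fourth photon becomes $(X+U)/\sqrt2$. Omitting terms with two or more photons in $U$ and $W$, the state is created by
\begin{equation}
\frac{X^4+2\sqrt2\,XY^3}{12\sqrt3}+U\,\frac{\sqrt2\,Y^3-X^3}{6\sqrt3}-W\,\frac{X^2Y}{2\sqrt3}.
\end{equation}
Modes $X$ and $Y$ are merged as the horizontal and vertical polarizations of one beam, which goes to Bob through a non-polarizing beam splitter of transmittance $t$. Alice receives the two reflected polarizations, $U$, and $W$. We write $\ket{1}_A,\dots,\ket{4}_A$ for one photon in these four modes. The component with exactly one photon at Alice is
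\begin{eqnarray}
\ket{\Phi}_{AB}&=&\sqrt{\tfrac{t^3(1-t)}{3}}\left(\ket{1}_A\ket{\chi_+}_B+\ket{2}_A\ket{1_H,2_V}_B\right)\nonumber\\
&&+\sqrt{\tfrac{t^3}{6}}\left(\ket{3}_A\ket{\chi_-}_B-\ket{4}_A\ket{2_H,1_V}_B\right),~~~
\label{eq:tetra}
\end{eqnarray}
where $\ket{\chi_+}=(\sqrt2\ket{3_H,0_V}+\ket{0_H,3_V})/\sqrt3$ and $\ket{\chi_-}=(\sqrt2\ket{0_H,3_V}-\ket{3_H,0_V})/\sqrt3$.

Bob's four states in \eq{eq:tetra} form an orthonormal basis. Alice therefore prepares any three-photon state by projecting her photon onto a suitable superposition of her modes, which takes only an interferometer~\cite{Reck} and photon counters. For $t=1/2$, all four weights equal $1/48$, and the single photon and the three photons are maximally entangled in $4\otimes4$ dimensions. For $t=3/4$, the weights are $9/256$ and $9/128$, so every target is obtained with probability at least $9/256\approx3.5\%$. This includes the NOON states, which are orthogonal to the family of Ref.~\cite{Ra}, although both schemes distribute four photons. If events are conditioned on Bob receiving all of his photons, as in that experiment, Alice needs only one on--off detector, and mode-independent loss lowers the rate without changing the state.

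We now turn to arbitrary $N$. By a \emph{source} we mean a Fock state $\ket{n_1,\dots,n_r}$, with all $n_j\ge1$ and $M=N+1$ photons in total, sent together with vacuum through a passive interferometer that does not depend on the target. Bob receives two output modes, with creation operators $x$ and $y$, and Alice receives all the others, with creation operators $\hat a_\mu^\dagger$. Input $j$ is mapped to $\ell_j+\hat A_j^\dagger$, where
\begin{equation}
\ell_j=B_{1j}x+B_{2j}y,\qquad \hat A_j^\dagger=\sum_\mu A_{\mu j}\hat a^\dagger_\mu ,
\end{equation}
and $A^\dagger A+B^\dagger B=I$. Every $B$ with operator norm $\|B\|\le1$ can be realized, by taking $A=(I-B^\dagger B)^{1/2}$. The component with one photon at Alice is
\begin{equation}
\ket{\Phi}_{AB}=G\sum_{j=1}^{r}n_j\hat A_j^\dagger F_j\ket{0},\qquad F_j=\prod_{i\ne j}\ell_i ,
\label{eq:shared}
\end{equation}
with $G=\prod_i\ell_i^{\,n_i-1}/\sqrt{n_i!}$.

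Equation~(\ref{eq:shared}) has Schmidt rank at most $r$; see Refs.~\cite{Wu,Stanisic} for related counts. Reaching all $N+1$ dimensions thus requires $N+1$ single photons. It also requires that no two $\ell_j$ be linearly dependent, since otherwise two of the $F_j$ are. For $\|B\|<1$, these conditions are sufficient. To see this, regard the target as a homogeneous polynomial $\psi(x,y)$ of degree $N$ acting on the vacuum, and let $z_j\in\mathbb C^2$ be a unit vector with $\ell_j(z_j)=0$. Then $F_i(z_j)$ vanishes exactly when $i\ne j$. The $F_j$ therefore form a basis, and Lagrange interpolation gives
\begin{equation}
\psi=\sum_{j=1}^{N+1}c_jF_j,\qquad c_j=\frac{\psi(z_j)}{F_j(z_j)} .
\label{eq:lagrange}
\end{equation}
Alice obtains these coefficients by detecting her photon in the mode with amplitudes proportional to $A(A^\dagger A)^{-1}\bar c$, where the bar denotes complex conjugation.

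It is worth noting that no rearrangement of an unheralded down-conversion experiment can do the same. A pure Gaussian state of zero mean is the exponential of a quadratic form in the creation operators. Let $\Gamma(x,y)$ be the part of this form that acts on Bob alone. The component with one photon at Alice and $N$ at Bob vanishes for even $N$. For odd $N$, it lies on Bob's side in the span of $x\Gamma^{(N-1)/2}$ and $y\Gamma^{(N-1)/2}$. The two dimensions of Ref.~\cite{Ra} are hence the maximum for such sources, however many crystals and modes are used. A repeated quadratic factor of this kind also restricts NOON-state heralding~\cite{Mahmoudi}.

We next determine how often the preparation can succeed. Let $\rho_B=\Tr_A\proj{\Phi}$, which is not normalized. In the Schmidt bases, a measurement operator $0\le E\le I$ on Alice's photon leaves Bob with $\rho_B^{1/2}E^T\rho_B^{1/2}$. A pure or mixed target $\varrho$ can therefore be prepared with probability $p$ if and only if~\cite{HJW}
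\begin{equation}
p\,\varrho\le\rho_B .
\label{eq:steer}
\end{equation}
Any $E$ can be implemented by separating its eigenmodes, attenuating them, and accepting a detection in any of them. The probability guaranteed for all targets is thus the smallest eigenvalue $\lambda_{\min}(\rho_B)$ on the $N$-photon space. Let $p_N$ be its supremum over all sources. Our main result is that there are absolute constants $C_1,C_2>0$ such that, for every $N\ge1$,
\begin{equation}
C_1N^{3/2}\Big(\frac{2}{e^2}\Big)^{N}\le p_N\le C_2N^{3/2}\Big(\frac{2}{e^2}\Big)^{N}.
\label{eq:main}
\end{equation}
The lower bound is attained when the polarizations $\ell_j$ cover the Poincar\'e sphere evenly. We use the explicit points with which Beltr\'an, Etayo, Marzo, and Ortega-Cerd\`a~\cite{BEMO} solved the Shub--Smale problem on well-conditioned polynomials. The source in \eq{eq:tetra} corresponds to a regular tetrahedron, and it is not far from the optimum, because $p_3<5.7\%$. The proofs are given in Methods.

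One might expect a fixed source to be much less efficient than a circuit built for one target. For the hardest targets, this is not so. There are states that no passive circuit fed with $N$ single photons prepares with probability above $O(N^{3/2}(2/e^2)^N)$. The base $2/e^2$ cannot be improved for them even with $o(N)$ additional single photons, an arbitrary heralding measurement, and outcome-dependent polarization rotations by Bob (see Methods). On these states the general local scheme of Ref.~\cite{Fiurasek} yields $O(N^{3/2}e^{-2N})$, which our remote scheme exceeds by a factor of order $2^N$. The base $2/e^2$ already appears in the rank-two case of a permanent inequality of Yuan and Parrilo~\cite{Yuan}, which can be read as a guarantee for circuits redesigned for each target. Equation~(\ref{eq:main}) shows that one source achieves it for all targets at once. Tailored circuits remain better for special states, and those that use multi-photon inputs~\cite{Armezzani} or adaptive stages are outside this comparison.

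We have so far asked for all $N+1$ dimensions, but the exponential cost can be traded against the size of the family. For odd $N$ and even $d\le N+1$, consider the $d$-dimensional space
\begin{equation}
\mathcal W_d=\mathrm{span}\{\ket{a_H,b_V}:a+b=N,\ |a-b|<d\}.
\end{equation}
Here $\mathcal W_2$ is the family of Ref.~\cite{Ra}, and $\mathcal W_{N+1}$ is the whole space. The intermediate spaces contain the loss-tolerant states $\ket{a,b}+\ket{b,a}$ of Ref.~\cite{Huver} with $|a-b|<d$. Let $p_{N,d}$ be the best probability that a source can guarantee for all states on $\mathcal W_d$. Then
\begin{equation}
(2e)^{-d}\le p_{N,d}\le\tfrac12d^2e^{3-d},
\label{eq:window}
\end{equation}
independently of $N$. The lower bound is reached by adding $d-2$ single photons to an input $\ket{n,n}$. The upper bound holds for every $d$-dimensional space of targets.

The scheme also generalizes to $m\ge2$ modes at Bob. Let the source contain $N+k$ photons, of which Alice measures $k$. RSP of all $N$-photon states is then possible if and only if
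\begin{equation}
k\ge m-1 ,
\label{eq:modes}
\end{equation}
whatever the value of $N\ge1$. For fixed $m$ and $k=m-1$, the optimal guaranteed probability $p_N^{(m)}$ obeys
\begin{equation}
\lim_{N\to\infty}\big(p^{(m)}_N\big)^{1/N}=m\,e^{-1-H_{m-1}},
\label{eq:modesrate}
\end{equation}
where $H_{m-1}=\sum_{i=1}^{m-1}1/i$. For $m\ge3$, these statements allow Alice a general joint measurement on her photons, and they do not count any ancillas needed to implement it.

In summary, measuring one photon suffices to remotely prepare every polarization state of $N$ photons, and a fixed linear-optical source does so with a worst-case probability that is optimal up to a constant factor. The probability is governed by the dimension of the family, and the number of measured photons by the number of modes. The three-photon circuit needs four single photons and a few beam splitters, and would give access to four-dimensional entanglement between one photon and three. The exact value of $p_N$ and the effect of partial distinguishability remain open.

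\section{Methods}

\textbf{Preliminaries.}
The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide absolute constants. For unit vectors $z,z'\in\mathbb C^2$ with Stokes vectors $\q,\q'$, let $[z,z']=\det(z,z')$. Then $|[z,z']|=|\q-\q'|/2$ and $|\braket{z}{z'}|^2=1-|\q-\q'|^2/4$. Let $\sigma$ be the uniform probability measure on unit vectors, so that a cap $|\q-\q'|\le R$ has measure $R^2/4$. Let $\ket{z;N}$ be the normalized state of $N$ photons in the polarization $\bar z$. For a homogeneous polynomial $\psi$ of degree $N$, one checks on monomials that
\begin{equation}
\braket{z;N}{\psi}=\sqrt{N!}\,\psi(z),\quad
\int|\psi|^2d\sigma=\frac{\braket{\psi}{\psi}}{(N+1)!}.
\label{eq:norm}
\end{equation}

Suppose that $\|B\|^2\le t<1$ and that a normalized target has the form $\psi=G\sum_jn_jc_jF_j$. Projecting \eq{eq:shared} onto the mode $\phi=\sqrt p\,A(A^\dagger A)^{-1}\bar c$ leaves Bob with $\sqrt p\,\psi$. The condition $\|\phi\|=1$ gives $1/p=c^\dagger(I-B^T\bar B)^{-1}c$. Since $(I-B^T\bar B)^{-1}=I+B^T(I-\bar BB^T)^{-1}\bar B$, we have
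\begin{equation}
\frac1p\le\|c\|^2+\frac{\|\bar Bc\|^2}{1-t}.
\label{eq:cost}
\end{equation}

\textbf{Upper bound on $p_N$.}
We may assume $M$ single-photon inputs with nonzero $\ell_j$, since otherwise $\lambda_{\min}=0$. Up to a phase, $\ell_j(z)=\sqrt{w_j}\,[z_j,z]$, where $\sum_jw_j=\Tr BB^\dagger\le2$. Only the $j$th term of \eq{eq:shared} overlaps with $\ket{z_j;N}$, so
\begin{equation}
\lambda_{\min}\le\bra{z_j;N}\rho_B\ket{z_j;N}\le N!\prod_{i\ne j}w_i\,|[z_i,z_j]|^2 .
\end{equation}
Taking the geometric mean over $j$ and using $\prod_iw_i\le(2/M)^M$ gives $\lambda_{\min}\le N!(2/M)^N\Delta^{4/M}$, where $\Delta=\prod_{i<j}|[z_i,z_j]|$. By Vandermonde's formula, the matrix with the unit columns $\ket{z_j;N}$ has a determinant of modulus $\Delta\prod_i\binom Ni^{1/2}$. Hadamard's inequality bounds this by 1, and hence
\begin{equation}
p_N\le N!\Big(\frac2M\Big)^N\prod_{i=0}^N\binom Ni^{-2/M}.
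\end{equation}
Euler--Maclaurin summation gives $\sum_i\ln\binom Ni=\sum_{i=1}^N(2i-M)\ln i=N^2/2-(N/2)\ln N+O(N)$. The product is therefore $\asymp Ne^{-N}$. As $N!(2/M)^N\asymp\sqrt N(2/e)^N$, the upper bound in \eq{eq:main} follows.

For $N=3$, let $b_j$ be the columns of $B$ and $t_1,t_2$ the eigenvalues of $BB^\dagger$. The coefficient matrix of the $F_j$ has determinant $\pm\prod_{i<j}[b_i,b_j]$, and the squared norms of the four monomials multiply to 144. Thus
\begin{equation}
\det\rho_B=144\,(1-t_1)(1-t_2)\prod_{i<j}|[b_i,b_j]|^2 .
\end{equation}
By the Cauchy--Binet formula, the six factors in the last product sum to $t_1t_2$, so that product is at most $(t_1t_2/6)^6$. Maximizing at $t_1=t_2=6/7$ gives $p_3\le(144\cdot6^6/7^{14})^{1/4}<0.057$.

\textbf{Optimal source.}
We use the following result of Ref.~\cite{BEMO} (Theorem 1.9 and Sec.~4.1 of the arXiv version). There is an absolute $\delta>0$ such that, for every $M\ge16$, there are explicit points $\q_1,\dots,\q_M$ on the unit sphere, with mutual distances at least $\delta/\sqrt M$, for which $\Lambda(\q)=\sqrt M\min_j|\q-\q_j|$ satisfies
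\begin{equation}
\Lambda(\q)\lesssim1,\qquad\prod_j|\q-\q_j|^2\asymp(4/e)^M\Lambda(\q)^2
\label{eq:bemo}
\end{equation}
for all $\q$. Smaller $M$ affect only $C_1$, because $p_N>0$ for every $N$. Let $z_j$ have Stokes vector $\q_j$, and put $Q(z)=\prod_j[z_j,z]$ and $Q_j(z)=Q(z)/[z_j,z]$. Equation~(\ref{eq:bemo}) and its limit $\q\to\q_j$ give
\begin{equation}
|Q|^2\asymp e^{-M}\Lambda^2,\qquad|Q_j(z_j)|^2\asymp Me^{-M}.
\label{eq:Q}
\end{equation}
With $s=|\sum_j\q_j|$, the source is
\begin{equation}
\ell_j(z)=\sqrt w\,[z_j,z],\qquad w=\frac{2}{M+s+1}.
\end{equation}
The eigenvalues of $BB^\dagger$ are $w(M\pm s)/2$, so \eq{eq:cost} applies with $1-t=w/2$. We estimate $w$, $\|c\|$, and $\|\bar Bc\|$ in turn.

First, $\sigma(\Lambda<R)\le R^2/4$ by a union bound over caps. Together with $\Lambda\lesssim1$, this gives $\int|\ln\Lambda|\,d\sigma\lesssim1$. Direct integration gives $\int\q\ln|\q-\q_j|\,d\sigma=-\q_j/4$. Summing over $j$, and using \eq{eq:bemo} and $\int\q\,d\sigma=0$, we find $s\lesssim1$. Hence $w^N\asymp(2/M)^N$.

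Second, let $z_j'$ be any unit vectors whose Stokes vectors $\q'_j$ are at least $\delta/(2\sqrt M)$ apart. The Gram matrix of the states $\ket{z'_j;N}$ has entries of modulus at most $\exp(-N|\q'_i-\q'_j|^2/8)$. By comparing areas, $O(R^2)$ of the points lie within $R/\sqrt M$ of a given one, for $R\ge1$. The absolute row sums, and thus the norm of the Gram matrix, are therefore $O(1)$. For a normalized target, \eq{eq:norm} then gives
\begin{equation}
\sum_j|\psi(z_j')|^2\lesssim1/N! .
\label{eq:bessel}
\end{equation}
In \eq{eq:lagrange} we have $c=w^{-N/2}\gamma$ with $\gamma_j=\psi(z_j)/Q_j(z_j)$. Equations~(\ref{eq:Q}) and (\ref{eq:bessel}) yield $\|\gamma\|^2\lesssim e^M/M!$.

Third, the columns of $\bar B$ are $\sqrt w\,z_j^\perp$, where $z_j^\perp$ is the unit vector defined by $\braket{z_j^\perp}{z}=[z_j,z]$. Write $z=\braket{z_j}{z}z_j+[z_j,z]z_j^\perp$. The ratio $\braket{z_j}{z}/[z_j,z]$ is integrable and has a uniformly distributed phase, so $\int z/[z_j,z]\,d\sigma=z_j^\perp$. Since $\psi/Q=\sum_j\gamma_j/[z_j,z]$, we obtain
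\begin{equation}
\Big\|\sum_j\gamma_jz_j^\perp\Big\|=\Big\|\int z\,\frac{\psi}{Q}\,d\sigma\Big\|\lesssim e^{M/2}\int\frac{|\psi|}{\Lambda}\,d\sigma .
\end{equation}
To bound the last integral, take the caps of radius $\delta/(4\sqrt M)$ around the $\q_j$. Outside them $\Lambda\ge\delta/4$, and \eq{eq:norm} bounds the contribution by $4/(\delta\sqrt{M!})$. On each cap, $\int d\sigma/\Lambda=\delta/(8M)$. Let $z_j'$ maximize $|\psi|$ on the $j$th cap. These points are separated as required for \eq{eq:bessel}, so $\sum_j|\psi(z_j')|\lesssim\sqrt{M/N!}$ by the Cauchy--Schwarz inequality. The caps thus also contribute $O(1/\sqrt{M!})$.

Inserting these estimates into \eq{eq:cost} gives
\begin{equation}
\frac1p\le\frac{\|\gamma\|^2+2\big\|\sum_j\gamma_jz_j^\perp\big\|^2}{w^N}\lesssim\Big(\frac M2\Big)^N\frac{e^M}{M!}
\end{equation}
for every pure target. Stirling's formula gives the lower bound in \eq{eq:main}. Mixed targets follow by averaging \eq{eq:steer}.

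\textbf{Circuits built for one target.}
For later use, let Bob have $m$ modes, with $z$ now a unit vector in $\mathbb C^m$. Consider $M=N+k$ single photons, of which Alice receives $k$. The shared state is $\sum_SF_S\prod_{j\in S}\hat A_j^\dagger\ket0$, where $S$ runs over the $k$-element sets of inputs and $F_S=\prod_{i\notin S}\ell_i$. The Gram matrix of Alice's vectors is a compression of $(A^\dagger A)^{\otimes k}$. With $T=\sum_S\proj{F_S}$, it follows that
\begin{equation}
(1-\|B\|^2)^k\,T\le\rho_B\le T .
\label{eq:sandwich}
\end{equation}
For any $\epsilon>0$, this gives $\bra{z;N}\rho_B\ket{z;N}\le N!\,\epsilon^{-k}\prod_i(|\ell_i(z)|^2+\epsilon)$. We average the logarithm over $z$, a device also used in Ref.~\cite{Yuan}. Each $|\ell_i(z)|^2$ is distributed as $w_iu$, where $\sum_iw_i\le m$ and $u$ has density $(m-1)(1-u)^{m-2}$ on $[0,1]$, with $\langle\ln u\rangle=-H_{m-1}$. Setting $\epsilon=m\eta/M$ and using concavity in $w_i$, we find
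\begin{eqnarray}
J&\equiv&\int\ln\bra{z;N}\rho_B\ket{z;N}\,d\sigma\nonumber\\
&\le&\ln N!+N\ln\frac mM-k\ln\eta+M\langle\ln(u+\eta)\rangle .~~~~~
\label{eq:J}
\end{eqnarray}
If $k=o(N)$, letting $N\to\infty$ and then $\eta\to0$ gives
\begin{equation}
\limsup J/N\le\ln m-1-H_{m-1}.
\label{eq:Jrate}
\end{equation}

Now take $m=2$ and the target $\psi\propto Q$, with $Q$ built from $N\ge16$ points satisfying \eq{eq:bemo}. By Eqs.~(\ref{eq:norm}) and (\ref{eq:Q}), $\braket QQ\lesssim(N+1)!\,e^{-N}$ and $|\psi|^2\gtrsim\Lambda^2/(N+1)!$. If Bob may rotate the polarization, the successful outcomes prepare rotated copies $\psi_\mu$ with $\sum_\mu p_\mu\proj{\psi_\mu}\le\rho_B$. Concavity of the logarithm and invariance of $\sigma$ show that $p=\sum_\mu p_\mu\lesssim(N+1)e^{J}$. For $k=0$, \eq{eq:J} with $\eta\to0$ gives $p\lesssim N^{3/2}(2/e^2)^N$. For $k=o(N)$, \eq{eq:Jrate} gives $p\le(2/e^2)^Ne^{o(N)}$. The yield of the general scheme in Ref.~\cite{Fiurasek} is $\braket QQN^{-N}\lesssim N^{3/2}e^{-2N}$.

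\textbf{Source for $d$ dimensions.}
For $d=2$, send $\ket{M/2,M/2}$ onto a beam splitter of reflectance $1/M$. Both nonzero eigenvalues of $\rho_B$ then equal $\frac12(1-1/M)^{M-1}\ge1/(2e)$.

For $d\ge4$, put $h=d-2$, $\nu=M/2$, $n=\nu-h/2$, $\omega=e^{2\pi i/h}$, and $\tau=(2n-1)/M$. Two inputs carry $n$ photons each, with $\ell_1=\sqrt\tau x$ and $\ell_2=\sqrt\tau y$. The other $h$ inputs carry one photon each, with $\ell_{2+j}=(x-\omega^jy)/\sqrt M$ for $j=1,\dots,h$. Then $BB^\dagger=(1-1/M)I$. Using $\prod_j(x-\omega^jy)=x^h-y^h$, we find $G\sum_jn_jc_jF_j=K(xy)^{n-1}g$, where
\begin{equation}
g=\kappa(c_1y+c_2x)(x^h-y^h)+\sqrt h\sum_{\mu=0}^{h-1}\hat c_\mu x^{h-\mu}y^{\mu+1}.
\end{equation}
Here $K=\tau^nM^{(1-h)/2}/n!$, $\kappa=n/\sqrt{2n-1}\ge1$, and $\hat c_\mu=h^{-1/2}\sum_j\omega^{j\mu}c_{2+j}$ is a unitary Fourier transform.

A target in $\mathcal W_d$ corresponds to an arbitrary $g=\sum_{\mu=0}^{h+1}g_\mu x^{h+1-\mu}y^\mu$. It is obtained with
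\begin{gather}
\kappa c_2=g_0,\qquad\kappa c_1=-g_{h+1},\nonumber\\
\sqrt h\,\hat c_0=g_1+g_{h+1},\qquad\sqrt h\,\hat c_{h-1}=g_h+g_0,
\end{gather}
and $\sqrt h\,\hat c_\mu=g_{\mu+1}$ for the remaining $\mu$. Writing $\|g\|^2=\sum_\mu|g_\mu|^2$, we have $|c_1|^2+|c_2|^2\le\|g\|^2/\kappa^2$ and $h\|\hat c\|^2\le2\|g\|^2$, so $\|c\|^2\le2\|g\|^2$. The two components of $\sqrt M\bar Bc$ are $\sqrt{2n-1}\,c_1+\sqrt h\,\hat c_0$ and $\sqrt{2n-1}\,c_2-\sqrt h\,\hat c_{h-1}$. Hence $M\|\bar Bc\|^2\le[2(2n-1)/\kappa^2+4]\|g\|^2\le12\|g\|^2$, and \eq{eq:cost} gives $1/p\le14\|g\|^2$.

Every monomial of degree $N$ has squared norm at least $\nu!(\nu-1)!$, so a normalized target has $K^2\nu!(\nu-1)!\,\|g\|^2\le1$. Therefore
\begin{equation}
p\ge\frac{2^{-h}}{7}\Big(1-\frac1{2n}\Big)^{2n}\Big(\frac{\nu!/\nu^\nu}{n!/n^n}\Big)^2\ge\frac{(2e)^{-h}}{28}.
\end{equation}
The last step uses $(1-\frac1{2n})^{2n}\ge\frac14$ and the fact that consecutive values of $j!/j^j$ have ratio $(1+1/j)^{-j}\ge1/e$. Since $(2e)^2>28$, this proves the lower bound in \eq{eq:window}.

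\textbf{Upper bound for $d$ dimensions.}
The bound is trivial for $d\le2$, so let $d\ge3$. A source that guarantees probability $p>0$ on a $d$-dimensional space has $r\ge d$ and $p\le\Tr\rho_B/d$. Choose an $r\times2$ isometry $V$ whose range contains that of $B^\dagger$. Photons in the $r-2$ input modes orthogonal to this range never reach Bob. Thus $\Tr\rho_B$ is at most the probability that these modes contain zero or one photon.

Resolve the identity on the other two modes by coherent states, and enlarge the one-photon sum from $r-2$ modes to all $r$ inputs. With $\hat D$ the displacement operator and $\xi=V\zeta$, this gives
\begin{equation}
\Tr\rho_B\le\sum_{\bm\mu}\int_{\mathbb C^2}\frac{d^4\zeta}{\pi^2}\prod_{i=1}^r|\bra{n_i}\hat D(\xi_i)\ket{\mu_i}|^2 ,
\end{equation}
where $\bm\mu$ runs over the $r+1$ patterns with at most one photon. Each factor is at most 1 and has unit integral with respect to $d^2\xi_i/\pi$. If $\mu_i=0$, the factor is the Poisson probability of $n_i\ge1$ events, which is at most $1/e$.

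By the Cauchy--Binet formula, some $2\times2$ minor of $V$ has squared modulus at least $1/\binom r2$. Use the corresponding two $\xi_i$ as integration variables, and bound the other $r-2$ factors by $e^{3-r}$ in total. We obtain $\Tr\rho_B\le(r+1)\binom r2e^{3-r}\le\frac12r^3e^{3-r}$. The last expression decreases for $r\ge3$, which proves the upper bound in \eq{eq:window}.

\textbf{More than two modes.}
Bob's space has dimension $\binom{N+m-1}{m-1}$. Expanding the shared state as in \eq{eq:shared} gives one term for each distinct way of removing $k$ photons from the inputs. There are at most $\binom{N+k}{k}$ such ways, so $k\ge m-1$ is necessary. For $k=m-1$, the count is large enough only if all inputs are single photons. Since $\lambda_{\min}\le e^J$, \eq{eq:Jrate} then gives the upper bound in \eq{eq:modesrate}.

For the converse, let $k=m-1$. Take the columns of $B$ to be independent uniformly random unit vectors multiplied by $\sqrt w$. Almost surely, each set $S$ has a unit common zero $z_S$ of the $\ell_j$ with $j\in S$, and $F_{S'}(z_S)$ vanishes exactly when $S'\ne S$. This is the interpolation scheme of Chung and Yao~\cite{ChungYao}. The $F_S$ thus form a basis, in which a normalized target has coefficients $\psi(z_S)/F_S(z_S)$, with $|\psi(z_S)|^2\le1/N!$. By \eq{eq:sandwich},
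\begin{equation}
\lambda_{\min}\ge(1-\|B\|^2)^k\,\frac{N!}{\binom Mk}\min_S|F_S(z_S)|^2 .
\label{eq:mlower}
\end{equation}
This is positive for small $w$. Any further photons can be sent directly to Alice, so \eq{eq:modes} is proved.

Finally, fix $0<\eta<1$ and set $w=(1-\eta)m/M$. By the law of large numbers, $\|B\|^2\le1-\eta/2$ with probability tending to one. For each $S$, conditioned on the columns in $S$, the quantity $\ln|F_S(z_S)|^2-N\ln w$ is a sum of $N$ independent copies of $\ln u$. Since $\langle u^{-1/2}\rangle<\infty$, Chernoff's bound shows that it falls below $-N(H_{m-1}+\eta)$ with exponentially small probability. There are only polynomially many sets $S$, so for large $N$ some source meets all these conditions. Equation~(\ref{eq:mlower}) then gives $\liminf(p_N^{(m)})^{1/N}\ge(1-\eta)m\,e^{-1-H_{m-1}-\eta}$. Letting $\eta\to0$ completes the proof of \eq{eq:modesrate}.

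\end{document}
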